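# The optimal Faber–Krahn bound for elliptic operators with a prescribed distribution of coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\operatorname{div}(A\nabla)+v\cdot\nabla+V$ with $A\ge\Lambda\,\mathrm{Id}$. We determine the infimum of the principal Dirichlet eigenvalue of $L$ over all domains and operators for which $(\Lambda,|v|,V)$ has a given joint distribution. The resulting inequality has a remainder that is cubic in the Fraenkel asymmetry, and this exponent is optimal. Radial operators do not approach the infimum in general. As a consequence we remove the sign condition, the $\varepsilon$-loss and the regularity assumptions from the comparison theorem of Hamel, Nadirashvili and Russ. For bounded drifts we also prove sharp quadratic stability, and the Robin Faber–Krahn inequality for every positive parameter.

## 1. Introduction

Throughout, $n\ge2$, $m>0$ and $M\ge1$. Let $B$ be the centred ball of volume $m$, let $R$ be its radius, and let $e_r=x/|x|$. Radial functions are written in the variable $s=\alpha_nr^n$, where $r=|x|$ and $\alpha_n$ is the volume of the unit ball. Put
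$$I(s)=n\alpha_n^{1/n}s^{1-1/n}.$$
Then $ds=I\,dr$, $s/I=r/n$ and $1/I\in L^1(0,m)$. The Fraenkel asymmetry $\mathcal A(E)$ is the infimum of $|E\triangle B'|/|E|$ over balls $B'$ with $|B'|=|E|$.

A *configuration* consists of a bounded connected open set $\Omega\subset\mathbb R^n$ with $|\Omega|=m$, and bounded measurable $A,\Lambda,v,V$ such that, almost everywhere,
$$A\xi\cdot\xi\ge\Lambda|\xi|^2\quad(\xi\in\mathbb R^n),\qquad Z:=(\Lambda,|v|,V)\in K:=[M^{-1},M]\times[0,M]\times[-M,M].$$
The matrix $A$ need not be symmetric. The *law* of the configuration is the measure $\mu=Z_\#(dx)$ on $K$, which has mass $m$. We write $\lambda_1=\lambda_1(\Omega,A,v,V)$ for the principal Dirichlet eigenvalue of $L$.

### 1.1. Previous results

To my knowledge, the best result for general $L$ is the main theorem of Hamel, Nadirashvili and Russ [HNR]. Suppose that $\Omega$ is $C^2$, $A$ is symmetric and Lipschitz, $V$ is continuous, and $\lambda_1\ge0$. Then for each $\varepsilon>0$ there are smooth radial $\Lambda^*,\omega^*$, lying between the essential bounds of $\Lambda$ and in $[0,\|v\|_\infty]$ respectively, and a radial $V^*$ equimeasurable with $-V^-$, such that
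$$\int_B\frac1{\Lambda^*}=\int_\Omega\frac1\Lambda,\qquad \int_B\frac{(\omega^*)^2}{\Lambda^*}=\int_\Omega\frac{|v|^2}{\Lambda}\tag{1}$$
and
$$\lambda_1(B,\Lambda^*\mathrm{Id},\omega^*e_r,V^*)\le\lambda_1+\varepsilon .$$
If $\Omega$ is not a ball and $\lambda_1>0$, they obtain a gap that depends in an unspecified way on $\Omega$ and on $\|A\|_{W^{1,\infty}}$. They ask whether $\varepsilon$ can be removed for nonconstant $\Lambda$ while keeping the constraints.

Related comparison theorems for solutions of elliptic equations are in [T, ALT2, HR1]. Prescribed distributions of $\Lambda$ without drift were studied in [AT, ALT1]. For the Laplacian, the sharp remainder $\mathcal A(\Omega)^2$ is due to Brasco, De Philippis and Velichkov [BDV], and a computable constant to Guerra, Machado and Ramos [GMR]. For Robin conditions with drift, Hamel and Russ [HR2] proved the Faber–Krahn inequality when the boundary parameter exceeds a domain-dependent threshold. They posed the general case as an open problem.

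### 1.2. New results

Write points of $K$ as $(\Lambda,\omega,V)$, and write $\nu(f)=\int f\,d\nu$. For a probability measure $\nu$ on $K$ set
$$a=\nu(1/\Lambda),\qquad b=\nu(\omega/\Lambda),\qquad c=\nu(\omega^2/\Lambda),\qquad d=\nu(V),$$
$$H(\nu,k)=\frac k2\Big(ak+b+\sqrt{a\,(ak^2+2bk+c)}\Big)\qquad(k\ge0).$$
A *schedule* for $\mu$ is a Borel family $\pi=(\pi_s)_{0<s<m}$ of probability measures on $K$ with $\int_0^m\pi_s\,ds=\mu$. The moments of $\pi_s$ are denoted by $a(s),\dots,d(s)$. Put
$$h_\pi(s,k)=H(\pi_s,|k|)-d(s).$$
By Lemma 7 below, there is exactly one number $\ell=\ell(h_\pi)$ for which the scalar problem
$$W'=\ell+h_\pi(s,W/I),\qquad W=O(s)\ \text{ as }s\to0,\qquad W\to+\infty\ \text{ as }s\to m$$
has a solution. Define
$$\lambda_*(\mu)=\min_\pi\ell(h_\pi).$$

**Theorem 1 (optimal bound).**

(a) There is $C=C(n,m,M)$ such that every configuration with law $\mu$ satisfies
$$\lambda_1(\Omega,A,v,V)\ \ge\ \lambda_*(\mu)+C^{-1}\mathcal A(\Omega)^3 .$$

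(b) For every measure $\mu$ of mass $m$ on $K$, the infimum of $\lambda_1$ over configurations with law $\mu$ equals $\lambda_*(\mu)$. It is approached with $\Omega=B$ and with symmetric matrices $A$ whose least eigenvalue is $\Lambda$.

(c) If $M\ge M_0(n,m)$, the exponent $3$ in (a) cannot be lowered.

As in the main theorem of [HNR], no upper bound on $A$ is prescribed. The matrices constructed for (b) are strongly anisotropic.

**Theorem 2 (radial comparison).** For every configuration there are measurable radial $\Lambda^*,\omega^*,V^*$ with the following properties. The functions $\Lambda^*$ and $\omega^*$ lie between the essential bounds of $\Lambda$ and of $|v|$ respectively, and satisfy (1). The function $V^*$ is equimeasurable with $V$. Finally, with $C=C(n,m,M)$,
$$\lambda_1(B,\Lambda^*\mathrm{Id},\omega^*e_r,V^*)\le\lambda_1(\Omega,A,v,V)-C^{-1}\mathcal A(\Omega)^3.\tag{2}$$
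If $\mathcal A(\Omega)>0$, one can also require that $(\Lambda^*,V^*)$ have the same joint distribution as $(\Lambda,V)$. If $\mathcal A(\Omega)=0$, this extra requirement can be met with an arbitrarily small error in (2).

Replacing $V^*$ by $-(V^*)^-$ only lowers the eigenvalue. So Theorem 2 answers the question of [HNR], with measurable comparison coefficients. The next result shows that one cannot also preserve the distribution of $|v|$. Let $\lambda_{\rm rad}(\mu)$ be the infimum of $\lambda_1$ over $O(n)$-invariant configurations on $B$ with law $\mu$.

**Theorem 3 (symmetry breaking).** If $\omega$ is $\mu$-a.e. constant, then $\lambda_*(\mu)=\lambda_{\rm rad}(\mu)$. If $V=0$ $\mu$-a.e. and the support of the $\omega$-marginal of $\mu$ is not an interval, then $\lambda_*(\mu)<\lambda_{\rm rad}(\mu)$.

The method also gives two results for bounded drifts.

**Theorem 4.** If $A\ge\mathrm{Id}$ and $|v|\le\tau$, then, with $C=C(n,m,\tau)$,
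$$\lambda_1(\Omega,A,v,0)\ge\lambda_1(B,\mathrm{Id},\tau e_r,0)+C^{-1}\mathcal A(\Omega)^2 .$$
The exponent $2$ is optimal for every $\tau\ge0$.

**Theorem 5.** Let $\Omega$ be a bounded $C^2$ domain of volume $m$ and let $|v|\le\tau$. Let $\lambda_1^\beta(\Omega,v)$ be the principal eigenvalue of $-\Delta+v\cdot\nabla$ with boundary condition $\partial_\nu\varphi+\beta\varphi=0$. Then for every $\beta>0$,
$$\lambda_1^\beta(\Omega,v)\ge\lambda_1^\beta(B,\tau e_r).$$
Equality holds only if, up to translation, $\Omega=B$ and $v=\tau e_r$.

Theorem 5 solves Open Problem 1 of [HR2].

### 1.3. Tools and credits

We use the following known facts.

* The number $\lambda_1$ is the only eigenvalue with a nonnegative eigenfunction in $H_0^1(\Omega)$. That eigenfunction is unique up to a factor, bounded, continuous and positive [C; GT, Ch. 8].
* If $A=\Lambda\,\mathrm{Id}$ and $v=\Lambda\nabla\Xi$ with $\Xi$ Lipschitz, then $L$ is symmetric for the weight $e^{-\Xi}$, and
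$$\lambda_1=\min_{\phi\in H^1_0\setminus\{0\}}\frac{\int(\Lambda|\nabla\phi|^2+V\phi^2)e^{-\Xi}}{\int\phi^2e^{-\Xi}}.\tag{3}$$
* The quantitative isoperimetric inequality [FMP]: $\operatorname{Per}(E)\ge I(|E|)\big(1+C_n^{-1}\mathcal A(E)^2\big)$.
* The quantitative Saint-Venant inequality [BDV, GMR]. For $T(\Omega)=\max_{f\in H^1_0(\Omega)}\int(2f-|\nabla f|^2)$,
$$T(B)-T(\Omega)\ge C_{n,m}^{-1}\mathcal A(\Omega)^2 .\tag{4}$$

Averaging coefficients over level sets goes back to [AT] and is central in [HNR]. The quantity $w$ used below, a flux divided by a level, is a version of Bossel's functional [B, D]. Transferring asymmetry to nearby level sets is an idea of Hansen and Nadirashvili [HN]. The main new ingredients are the exact nonlinearity $H$ and the constructions in Sections 4 and 5.

## 2. Two lemmas

Put
$$D=ac-b^2=\frac12\iint\frac{(\omega-\omega')^2}{\Lambda\Lambda'}\,d\nu\,d\nu',\qquad \phi(x)=\sqrt{x^2+D}-x .$$
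Then
$$H(\nu,k)=ak^2+bk+\tfrac k2\,\phi(ak+b).\tag{5}$$

**Lemma 6.**

(i) $H$ is concave in $(a,b,c)$. The function $k\mapsto H-ak^2$ is nondecreasing and Lipschitz, with a constant depending only on $M$. Moreover
$$ak^2+bk\le H\le\min\Big\{ak^2+\sqrt{ac}\,k,\ \ ak^2+bk+\frac D{4a}\Big\}.$$

(ii) Let $(\Lambda,\omega,V)$ be a random variable with law $\nu$. Let $g\ge0$ be a square-integrable random variable with $E[\Lambda g^2]\le kEg$, where $k\ge0$. Then
$$E[(\omega+k)g]\le H(\nu,k)\qquad\text{and}\qquad Eg\le ak.$$

(iii) If $k>0$, there is a continuous $f>0$ on $K$ with $\nu(f)=1$, $M^{-1}\le\nu(\Lambda f^2)\le2M$, and
$$H(\nu,k)=\frac{k^2+k\,\nu(\omega f)}{\nu(\Lambda f^2)} .$$

*Proof.* (i) The geometric mean of two nonnegative linear functions is concave. For $x>0$ we have $0\le-x\phi'(x)\le\phi(x)\le\sqrt D$. By (5), the derivative of $H-ak^2$ therefore lies in $[b,b+\sqrt D/2]$. The bounds follow from $b\le\sqrt{ac}$ and $0\le\phi(x)\le D/(2x)$.

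(ii) The hypothesis says that $E[\Lambda(g-\frac k{2\Lambda})^2]\le ak^2/4$. By Cauchy–Schwarz,
$$E\Big[(\omega+k)\Big(g-\frac k{2\Lambda}\Big)\Big]\le\frac k2\sqrt{a(ak^2+2bk+c)},\qquad E\Big[g-\frac k{2\Lambda}\Big]\le\frac{ak}2 .$$
These are the two claims.

(iii) Take $g=\frac k{2\Lambda}\big(1+\frac{\omega+k}q\big)$, where $q=\sqrt{(ak^2+2bk+c)/a}$. Then $\nu(\Lambda g^2)=k\nu(g)$ and $\nu((\omega+k)g)=H$. Set $f=g/\nu(g)$. Since $ak/2\le\nu(g)\le ak$, we get $\nu(\Lambda f^2)=k/\nu(g)\in[1/a,2/a]$. ∎

Let $\mathcal R_N$ be the class of functions $h(s,k)=\mathsf a(s)k^2+\mathsf b(s,k)$ on $(0,m)\times\mathbb R$, measurable in $s$, such that $N^{-1}\le\mathsf a\le N$, $|\mathsf b(s,0)|\le N$, and $\mathsf b$ is $N$-Lipschitz in $k$. By Lemma 6, $h_\pi\in\mathcal R_N$ with $N=N(M)$.

Call $w$ *admissible* if it is locally absolutely continuous on $[0,m)$, $w=O(s)$ at $0$, and $w\to+\infty$ at $m$.

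**Lemma 7.** Let $h\in\mathcal R_N$.

(a) There is a unique $\ell=\ell(h)$ for which $W'=\ell+h(s,W/I)$ has an admissible solution $W$. We have $|\ell|\le C$ and $|\arctan W|\le Cs$, with $C=C(n,m,N)$. If $h(\cdot,0)=0$, then $\ell>0$.

(b) Let $w$ be admissible, with $w'=\lambda+h(s,w/I)-\mathcal E$. Suppose that $\mathcal E$ has one sign, or that $\mathcal E/(1+w^2)$ is bounded. Then
$$(\lambda-\ell)\int_0^m\frac{\Psi}{1+w^2}\,ds=\int_0^m\frac{\Psi\,\mathcal E}{1+w^2}\,ds,\tag{6}$$
where $\Psi=\exp(-\int_0^s\gamma)$ for some function $\gamma$ with $|\gamma|\le C/I$. Here $C$ depends only on $n,m,N$ and an upper bound for $|\arctan w|/s$. In particular, $\ell(h)$ is nonincreasing in $h$.

(c) Let $h_j\in\mathcal R_N$, and consider the bounded sequence
$$\delta_j=\frac{h_j(s,W/I)-h(s,W/I)}{1+W^2}\in L^\infty(0,m).$$
If $\delta_j\to0$ weakly-$*$, then $\ell(h_j)\to\ell(h)$. If all weak-$*$ cluster points of $(\delta_j)$ are nonpositive, then $\liminf\ell(h_j)\ge\ell(h)$.

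(d) An $O(n)$-invariant operator on $B$, with $Ae_r=\alpha(s)e_r$, $v=\varpi(s)e_r$ and potential $V(s)$, has $\lambda_1=\ell(h)$ for $h=(k^2+\varpi k)/\alpha-V$.

*Proof.* (a) Let $\lambda$ range over a bounded interval, and choose $C_1$ with $|\lambda+h|\le C_1$ for $|k|\le1$. If we truncate $k$ to $[-1,1]$, the equation $w'=\lambda+h(s,w/I)$ becomes Lipschitz in $w$ with the integrable constant $C/I$. Its solution with $w(0)=0$ depends continuously on $\lambda$ and satisfies $|w|\le C_1s$. Since $s/I\to0$, the truncation is inactive on a fixed interval $[0,s_0]$.

Continue $\vartheta_\lambda=\arctan w$ to $[s_0,m]$ by the equation
$$\vartheta'=F_\lambda(s,\vartheta):=\cos^2\vartheta\,\big(\lambda+h(s,\tan\vartheta/I)\big).$$
The function $F_\lambda$ extends continuously to all $\vartheta\in\mathbb R$, and
$$|\partial_\vartheta F_\lambda|\le C\big(1+I^{-1}+|\sin\vartheta|\,I^{-2}\big).\tag{7}$$
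So $\vartheta_\lambda(m)$ is continuous in $\lambda$. Since $F_\lambda(s,\pm\pi/2)=\mathsf a/I^2$, the values $\pm\pi/2$ can only be crossed strictly upwards.

If $\lambda+h(\cdot,0)\le0$, Gronwall's lemma gives $w\le0$. If $\lambda$ is large, then $w'\ge\lambda-C+w^2/(2NI(m)^2)$ forces $\vartheta_\lambda(m)>\pi/2$. Hence $\vartheta_\ell(m)=\pi/2$ for some $\ell$ with the stated properties. Uniqueness follows from (6) with $\mathcal E=0$.

(b) Let $y=\arctan w-\arctan W$, so that $y(0)=y(m)=0$. By (7), and because $s/I$ is bounded,
$$y'=\gamma y+\frac{\lambda-\ell-\mathcal E}{1+w^2}\qquad\text{with }|\gamma|\le C/I .$$
Multiply by $\Psi$ and integrate.

(c) Apply (6) to $h_j$, with $w=W$ and $\lambda=\ell(h)$:
$$\big(\ell(h)-\ell(h_j)\big)\int\frac{\Psi_j}{1+W^2}=\int\Psi_j\delta_j .$$
The $\Psi_j$ are equicontinuous and lie between two positive constants. The claims follow by passing to uniformly convergent subsequences.

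(d) By uniqueness the eigenfunction is radial, say $U(s)$. The weak equation shows that $X=-\alpha I^2U'$ is absolutely continuous on $[0,m]$, with
$$X(0)=0,\qquad X'=(\lambda_1-V)U+\frac{\varpi X}{\alpha I}.$$
By Gronwall's lemma, $X=O(s)$. We have $U>0$ on $[0,m)$ and $U(m)=0$, so uniqueness for the linear system in $(U,X)$ gives $X(m)>0$. Thus $W=X/U$ is admissible, and $W'=\lambda_1+h(s,W/I)$. ∎

**The minimum defining $\lambda_*$ exists.** Along a minimizing sequence, a subsequence of the measures $ds\,\pi^j_s$ converges weakly on $[0,m]\times K$. The limit has marginals $ds$ and $\mu$, so it disintegrates into a schedule $\pi$. The four moments converge weakly-$*$. By concavity of $H$ and Mazur's lemma, the second part of Lemma 7(c) applies, so $\pi$ is a minimizer. The same argument shows that $\min_\pi\ell(h^\flat_\pi)$ exists, where
$$h^\flat_\pi=ak^2+b|k|-d .$$

## 3. The lower bound

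Fix a configuration, with eigenvalue $\lambda=\lambda_1$ and eigenfunction $\varphi>0$. Let $u$ be the decreasing rearrangement of $\varphi$ on $[0,m]$. By the Pólya–Szegő theorem and the boundedness of $\varphi$, the function $u$ is absolutely continuous. It is positive on $[0,m)$, and $u(m)=0$. Put $p=-u'/u\ge0$.

Disintegrate Lebesgue measure with respect to $\varphi$, and write $E_sf=E[f\mid\varphi=u(s)]$. Thus
$$\int_\Omega G(\varphi)f\,dx=\int_0^mG(u(s))\,E_sf\,ds .$$
Let $\pi_s$ be the law of $Z$ under $E_s$. This is a schedule for $\mu$. Theorem 1(a) is the case $h=h_\pi$ of the following proposition.

**Proposition 8.** Suppose that $h\in\mathcal R_N$ and that $h\ge h_\pi$ for $k\ge0$. Then
$$\lambda\ge\ell(h)+C^{-1}\mathcal A(\Omega)^3,\qquad C=C(n,m,M,N).$$

*Proof.* Define
$$g=\frac{|\nabla\varphi|}\varphi,\qquad e=\frac{A\nabla\varphi\cdot\nabla\varphi}{\varphi^2},\qquad P(s)=\operatorname{Per}(\{\varphi>u(s)\}),$$
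$$w(s)=\int_0^sE_t\Big[\lambda-V-\frac{v\cdot\nabla\varphi}\varphi+e\Big]dt,\qquad k=\frac wI .$$
The function $w$ is locally absolutely continuous on $[0,m)$.

**Step 1: two identities.** We claim that, for almost every $s$,
$$E_se=pw,\qquad E_sg=pP,\tag{8}$$
with the convention $0\cdot\infty=0$.

Let $G\in C_c(0,\infty)$ and $\eta(t)=\int_0^tG$. Testing the equation with $\eta(\varphi)/\varphi\in H^1_0(\Omega)$ gives
$$\int_0^mG(u)\,u\,E_se\,ds=\int_0^m\eta(u)w'\,ds=\int_0^mG(u)\,u\,pw\,ds .$$
The coarea formula, applied to $\varphi$ extended by zero, gives
$$\int_0^mG(u)\,u\,E_sg\,ds=\int_0^\infty G(t)\operatorname{Per}(\{\varphi>t\})\,dt=\int_0^mG(u)\,u\,pP\,ds .$$
On an interval where $u$ is constant, both sides of each identity in (8) vanish, because $\nabla\varphi=0$ a.e. on a level set. Outside the union of these intervals $u$ is injective. Since $G$ is arbitrary, (8) follows.

For a.e. $s$ with $p(s)>0$ we have $|\{\varphi>u(s)\}|=s$, so $P\ge I$. At such points (8) gives $E_sg>0$, hence $E_se>0$, hence $w>0$.

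It follows that $w\ge0$ everywhere. Indeed, on a component of $\{w<0\}$ the function $u$ would be constant. That component would end before $m$, and $w$ would be affine on it and vanish at both ends. This is impossible.

**Step 2: the differential inequality.** Put $\kappa=I/P$ where $p>0$, and $\kappa=0$ elsewhere. Then $0\le\kappa\le1$, and (8) gives
$$E_s[\Lambda g^2]\le E_se=\kappa k\,E_sg .$$
Lemma 6(ii), applied with $\kappa k$ in place of $k$, yields
$$w'\le\lambda-d+H(\pi_s,\kappa k),\qquad pI\le E_sg\le ak.\tag{9}$$
By Lemma 6(i), $w'=\lambda+h(s,k)-\mathcal E$ with
$$\mathcal E\ge ak^2(1-\kappa^2)\ge0.\tag{10}$$

**Step 3: $w$ is admissible.** By (8) and (9),
$$(uw)'=u\,E_s\Big[\lambda-V-\frac{v\cdot\nabla\varphi}\varphi\Big]\le(|\lambda|+M)u(0)+M^2\frac{uw}I .$$
Gronwall's lemma gives $w=O(s)$.

Next, $p\le Mw/I^2$ by (9), while $\int^mp=\infty$ because $u(m)=0$. So $w$ is unbounded near $m$. By (9), $(\arctan w)'$ is bounded above on $[m/2,m)$, so $\arctan w$ has a limit at $m$. Hence $w\to+\infty$.

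**Step 4: the remainder.** By (6) and (10), $\lambda\ge\ell(h)$. Since $\mathcal A\le2$, we may assume $\lambda\le\ell(h)+1$. From now on constants depend only on $n,m,M,N$.

We have $w'\le C(1+k^2)$ and $k(0+)=0$. As long as $k\le1$, this gives $w\le2Cs$, that is, $k\le2Cr/n$. Thus $w\le2Cs$ on a fixed interval $[0,s_0]$, and the constant in Lemma 7(b) is uniform. Also $(\arctan w)'\le C$ on $[m/2,m)$, so $w\ge1$ on a fixed interval $[m-\delta_0,m)$. Therefore (6) and (10) give
$$\lambda-\ell(h)\ge C^{-1}\int_{m-\delta_0}^m(1-\kappa^2)\,ds .$$

If $E\subset\Omega$ and $|E|=s$, comparison with concentric balls gives
$$m\mathcal A(\Omega)\le s\mathcal A(E)+2(m-s).$$
So $\mathcal A(E)\ge\mathcal A(\Omega)/2$ when $m-s\le m\mathcal A(\Omega)/4$. For a.e. such $s$, the quantitative isoperimetric inequality gives $1-\kappa^2\ge C^{-1}\mathcal A(\Omega)^2$; this is trivial where $p=0$. Integrating over an interval of length $\min\{\delta_0,m\mathcal A(\Omega)/4\}$ finishes the proof. ∎

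## 4. Optimality of the constant: proof of Theorem 1(b)

Fix a schedule $\pi$ for $\mu$. We construct configurations with law exactly $\mu$ whose eigenvalues approach $\ell(h_\pi)$. The idea is to foliate $B$ by slightly corrugated spheres whose spacing realizes the optimizer of Lemma 6(iii). A large tangential conductivity then forces the eigenfunction to be nearly constant on the leaves.

**Step 1: reduction to a linear radial problem.** Let $W$ be the admissible solution for $h_\pi$. Divide $(0,m)$ into $j$ equal intervals $J_i$, and let $\nu_i$ be the average of $\pi_s$ over $J_i$. Choose $k_i\neq0$ within $1/j$ of the value of $W/I$ at the midpoint of $J_i$, and let $\varsigma_i$ be its sign. Let $f_i$ be given by Lemma 6(iii) for $(\nu_i,|k_i|)$. For $s\in J_i$ set
$$h_j(s,k)=\frac{k^2+\varsigma_i\,\nu_i(\omega f_i)\,k}{\nu_i(\Lambda f_i^2)}-\nu_i(V).$$
These functions lie in a fixed class $\mathcal R_N$, and $h_j(s,k_i)=H(\nu_i,|k_i|)-\nu_i(V)$. By Lebesgue's differentiation theorem, $h_j(s,W/I)\to h_\pi(s,W/I)$ a.e. Lemma 7(c) gives $\ell(h_j)\to\ell(h_\pi)$. It now suffices to approach $\ell(h_j)$ for fixed $j$.

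**Step 2: the foliation.** Use coordinates $(s,\xi)\in(0,m)\times\mathbb S^{n-1}$, so that $dx=ds\,d\xi$ with $d\xi$ the uniform probability measure. Let $\psi(\xi)$ be the measure of the cap $\{\xi':\xi_1'>\xi_1\}$. The function $\psi$ is Lipschitz and uniformly distributed on $[0,1]$.

Choose a $1$-periodic Borel map $z_i:\mathbb R\to K$ whose law on a period is $f_i\nu_i$, and put
$$\chi_i(y)=\int_0^y\Big(\frac1{f_i(z_i(y'))}-1\Big)dy' .$$
This function is Lipschitz and $1$-periodic.

Divide each $J_i$ into cells of a common length $\varepsilon$. On the first cell $(0,\varepsilon)$ only, replace $f_1$ by $1$ in these definitions. For $t\in J_i$ define
$$S(t,\xi)=t+\varepsilon\big[\chi_i(t/\varepsilon+\psi(\xi))-\chi_i(\psi(\xi))\big].$$
Then $S=t$ on the first cell and at all cell endpoints. With constants independent of $\varepsilon$,
$$\partial_tS=\frac1{f_i(z_i(t/\varepsilon+\psi(\xi)))}\in[C^{-1},C],\qquad|\nabla_\xi S|\le C\varepsilon,\qquad|S-t|\le\varepsilon .$$
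So $\Phi(t,\xi)=(S(t,\xi),\xi)$ is a bi-Lipschitz map of $\overline B$ onto itself. Define $\rho$ and $Z=(\Lambda,\omega,V)$ on $B$ by
$$\rho(\Phi(t,\xi))=t,\qquad Z(\Phi(t,\xi))=z_i(t/\varepsilon+\psi(\xi)).$$
For each $t\in J_i$, the map $\xi\mapsto Z(\Phi(t,\xi))$ has law $f_i\nu_i$. Also $dx=dt\,d\xi/f_i(Z)$. Hence $Z$ has law $\sum_i|J_i|\nu_i=\mu$.

Differentiating $S(\rho,\xi)=s$ gives $\nabla\rho=f_i(Z)\big(I(s)e_r-\nabla_\xi S/r\big)$. Since $rI(s)=ns$, it follows that
$$|\nabla\rho|=f_i(Z)\,I(\rho)\,\eta_\varepsilon,\qquad C^{-1}\le\eta_\varepsilon\le C,\qquad|\eta_\varepsilon-1|\le C\varepsilon/\rho.\tag{11}$$
Let $\mathbf n=\nabla\rho/|\nabla\rho|$. For $T>0$ set
$$A_T=\Lambda\,\mathrm{Id}+T(\mathrm{Id}-\mathbf n\otimes\mathbf n),\qquad v=\varsigma_i\,\omega\,\mathbf n\quad\text{on }\{\rho\in J_i\}.$$
This is a configuration with law $\mu$, and the least eigenvalue of $A_T$ is $\Lambda$.

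**Step 3: the limit $T\to\infty$.** Let $(\lambda_T,\varphi_T)$ be the principal eigenpair, with $\|\varphi_T\|_2=1$. Let $\zeta$ be a nonzero Lipschitz function of $\rho$ with compact support in $B$. Then $A_T\nabla\zeta=\Lambda\nabla\zeta$. Testing with $\zeta^2/\varphi_T$ and using Young's inequality gives
$$\lambda_T\int\zeta^2\le\int\Big(2\Lambda|\nabla\zeta|^2+\Big(\frac{\omega^2}{2\Lambda}+V\Big)\zeta^2\Big).$$
Testing with $\varphi_T$ gives $\frac12\int A_T\nabla\varphi_T\cdot\nabla\varphi_T\le\lambda_T+C$.

So along a subsequence $\lambda_T\to\lambda_\infty$, and $\varphi_T\to\varphi$ weakly in $H_0^1$ and strongly in $L^2$. The limit satisfies $\varphi\ge0$ and $\|\varphi\|_2=1$, and $\nabla\varphi$ is parallel to $\nabla\rho$. Thus $\varphi\circ\Phi$ has zero angular gradient. As $\mathbb S^{n-1}$ is connected, $\varphi=U(\rho)$ for some function $U$.

Pass to the limit in the weak equation, using test functions $\zeta(\rho)$:
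$$\int_0^m\big(\alpha_\varepsilon I^2U'\zeta'+\varpi_\varepsilon IU'\zeta+\bar VU\zeta\big)dt=\lambda_\infty\int_0^mU\zeta\,dt .$$
Here, for $t\in J_i$ and with integrands evaluated at $\Phi(t,\xi)$,
$$\alpha_\varepsilon(t)=\int\Lambda f_i(Z)\eta_\varepsilon^2\,d\xi,\qquad\varpi_\varepsilon(t)=\varsigma_i\int\omega\,\eta_\varepsilon\,d\xi,\qquad\bar V(t)=\nu_i(V).$$
So $\varphi\circ\Phi\in H^1_0(B)$ is a nonnegative eigenfunction of a radial operator. By Lemma 7(d),
$$\lambda_\infty=\ell\big((k^2+\varpi_\varepsilon k)/\alpha_\varepsilon-\bar V\big).$$

Finally let $\varepsilon\to0$. By (11), $\alpha_\varepsilon\to\nu_i(\Lambda f_i^2)$ and $\varpi_\varepsilon\to\varsigma_i\nu_i(\omega f_i)$ a.e. on $J_i$. The functions $\alpha_\varepsilon$, $1/\alpha_\varepsilon$ and $\varpi_\varepsilon$ are uniformly bounded. Lemma 7(c) gives $\lambda_\infty\to\ell(h_j)$. ∎

## 5. Optimality of the exponent: proof of Theorem 1(c)

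We first note that, if $\Omega=-\Omega$, then
$$|\Omega\triangle B|\le3m\,\mathcal A(\Omega).\tag{12}$$
Indeed, $|B\triangle(B+x)|\le|(B-x)\triangle(B+x)|\le2|\Omega\triangle(B+x)|$ for every $x$.

Put
$$\tau=2(n-1)/R,\qquad\mathsf q(s)=e^{-\tau r},\qquad\mathsf p(s)=I(s)^2\,\mathsf q(s).$$
Then $\mathsf q$ decreases, $\mathsf p$ increases on $(0,m)$, and $\mathsf p'(m)=0$.

For $0<\delta<m/4$ let $\tilde m=m-\delta/2$. Let $\lambda_\delta>0$ be the principal eigenvalue of $-\Delta+\tau e_r\cdot\nabla$ in the centred ball of volume $\tilde m$. Fix
$$V_1=\tau^2/8+\tfrac12\sup_\delta\lambda_\delta<\infty .$$
Let $\mu_\delta$ give mass $m-\delta$ to $z_0=(1,\tau,0)$ and mass $\delta$ to $z_1=(2,2\tau,V_1)$. Both points lie in $K$ when $M\ge M_0(n,m)$.

**We have $\lambda_*(\mu_\delta)\ge\lambda_\delta$.** A schedule is determined by $\theta(s)=\pi_s(\{z_1\})$, with $\int\theta=\delta$. Its moments are
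$$a=1-\theta/2,\qquad b=\tau,\qquad c=\tau^2(1+\theta),\qquad d=V_1\theta .$$
So $D=\tau^2\theta(1-\theta)/2$ and $D/(4a)\le\tau^2\theta/8$. By Lemma 6(i),
$$h_\pi(s,k)\le ak^2+\tau k-(1-a)\lambda_\delta\qquad(k\ge0).$$

Let $\tilde W$ be the admissible solution on $(0,\tilde m)$ for $h=k^2+\tau k$. Then $Y=\mathsf q\tilde W$ satisfies $Y'=\lambda_\delta\mathsf q+Y^2/\mathsf p$, so $Y\ge0$. Put $\sigma(s)=\int_0^sa$. Then $\sigma(s)\le s$ and $\sigma(m)=\tilde m$. The function $w(s)=Y(\sigma(s))/\mathsf q(s)$ is admissible. With $k=w/I$, the monotonicity of $\mathsf p$ and $\mathsf q$ gives
$$w'=\tau k+\frac a{\mathsf q(s)}\Big(\lambda_\delta\mathsf q(\sigma)+\frac{Y(\sigma)^2}{\mathsf p(\sigma)}\Big)\ge\tau k+a\lambda_\delta+ak^2\ge\lambda_\delta+h_\pi(s,k).$$
By (6), $\ell(h_\pi)\ge\lambda_\delta$.

**A nearly optimal domain.** Define
$$s_\pm(\xi)=\tilde m\pm\tfrac\delta2(1+\xi_1\xi_2),\qquad\Omega_\delta=\{s<s_+(\xi)\}.$$
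Put $Z=z_1$ in the layer $\{s_-<s<s_+\}$ and $Z=z_0$ in the core $\{s<s_-\}$. Take $A=\Lambda\,\mathrm{Id}$ and $v=\tau\Lambda e_r$. This configuration has law $\mu_\delta$. By (12), $\mathcal A(\Omega_\delta)$ is comparable to $\delta$. Formula (3) applies, with weight $\mathsf q$.

Let $U$ be the radial eigenfunction for $\lambda_\delta$, normalized by $\int_0^{\tilde m}\mathsf qU^2=1$. Then $\int_0^{\tilde m}\mathsf pU'^2=\lambda_\delta$. Since $-\mathsf pU'=\lambda_\delta\int_0^s\mathsf qU$, we have $|U'|\le C$ on $[m/2,\tilde m]$.

Use the test function $U(t)$, where $t=s$ in the core and $t=(s+s_-(\xi))/2$ in the layer. It vanishes on $\partial\Omega_\delta$. Along each ray, its radial energy is
$$\int_0^{\tilde m}\mathsf p(s(t))\,U'(t)^2\,dt=\lambda_\delta+O(\delta^3),$$
because $\mathsf p'(m)=0$ gives $\mathsf p(s)-\mathsf p(t)=O(\delta^2)$ in the layer.

In the layer, the test function and its angular gradient are $O(\delta)$. So the angular and potential energies are $O(\delta^3)$, and the denominator in (3) is $1+O(\delta^3)$. Therefore
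$$\lambda_1\le\lambda_\delta+C\delta^3\le\lambda_*(\mu_\delta)+C\mathcal A(\Omega_\delta)^3 .\qquad∎$$

## 6. Radial operators

### Proof of Theorem 2

Let $\pi$ be the schedule of Section 3, and set
$$\Lambda^*=1/a,\qquad\omega^*=\sqrt{c/a}.$$
The function $\Lambda^*$ is a harmonic mean of $\Lambda$, and $\omega^*$ is a weighted quadratic mean of $|v|$. So they satisfy the required bounds. They satisfy (1) because $\int\pi_s\,ds=\mu$. By Lemma 6(i),
$$h^\sharp:=\frac{k^2+\omega^*k}{\Lambda^*}-d=ak^2+\sqrt{ac}\,k-d\ \ge\ h_\pi\qquad(k\ge0).$$
Proposition 8 and Lemma 7(d) give (2), with the potential $d$ in place of $V^*$.

This radial operator has the form (3). Let $U$ be its eigenfunction and put $\zeta=U^2e^{-\Xi}$. Choose $V^*(s)$ equimeasurable with $V$ and oppositely ordered to $\zeta$. The Hardy–Littlewood inequality gives
$$\int_0^mV^*\zeta\,ds\le\int_0^m\pi_s(V)\,\zeta(s)\,ds=\int_0^md\,\zeta\,ds .$$
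By (3), replacing $d$ by $V^*$ does not increase the eigenvalue. This proves (2).

For the last two assertions, take $J_i$ and $\nu_i$ as in Section 4. On $J_i$, choose functions $(\Lambda_j,V_j)$ whose normalized joint law is the $(\Lambda,V)$-marginal of $\nu_i$, and put $\omega_j=\sqrt{c(\nu_i)/a(\nu_i)}$. Then $(\Lambda_j,V_j)$ has the joint distribution of $(\Lambda,V)$, and the bounds and (1) hold exactly.

As $j\to\infty$, we have $1/\Lambda_j\to a$ and $V_j\to d$ weakly-$*$, while $\omega_j\to\omega^*$ boundedly a.e. By Lemma 7(c) and (d), the eigenvalues converge to $\ell(h^\sharp)$. If $\mathcal A(\Omega)>0$, the error is absorbed for large $j$ by doubling $C$. ∎

### Proof of Theorem 3

If $\omega$ is constant, the last construction preserves the whole law $\mu$. Theorem 1(b) then gives $\lambda_{\rm rad}=\lambda_*$.

Now assume the second set of hypotheses. There are $\omega_1<\omega_2$ such that $\mu$ gives no mass to $\{\omega_1<\omega<\omega_2\}$ and positive mass to each side.

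For an invariant configuration we have $\alpha\ge\Lambda$ and $|\varpi|=\omega$. Hence $(k^2+\varpi k)/\alpha\le h^\flat_\pi$ for the schedule of point masses at $Z(s)$. By Lemma 7,
$$\lambda_{\rm rad}\ge\ell:=\min_\pi\ell(h^\flat_\pi)\ge\lambda_* .$$
Suppose that $\ell=\lambda_*$. Let $\pi$ attain $\ell$, let $W$ be the admissible solution for $h_\pi^\flat$, and put $k=W/I$. Since $V=0$, we have $W'\ge\ell>0$, so $k>0$ on $(0,m)$.

If $D(s)>0$ on a set of positive measure, then (5) and (6) give $\ell(h_\pi)<\ell$, a contradiction. So $D=0$ a.e., which means that $\omega$ is $\pi_s$-a.s. equal to a number $\omega(s)$. The set $F=\{s:\omega(s)\ge\omega_2\}$ and its complement both have positive measure.

Slide an interval of small length $\delta$ from a density point of $F$ to a density point of its complement. This produces an interval $J$ with $|J|=\delta$ and $|J\cap F|=\delta/2$. All these intervals lie in one compact subinterval of $(0,m)$.

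Let $\tilde\pi$ be the schedule obtained by replacing $\pi_s$ on $J$ by its average over $J$. On $J$ we have $\tilde D\ge(\omega_2-\omega_1)^2/(4M^2)$. Apply (6) with $h=h_{\tilde\pi}$, $w=W$ and $\lambda=\ell$. The defect $\mathcal E$ vanishes outside $J$. On $J$, by (5),
$$\mathcal E\ge C^{-1}+(\tilde a-a)k^2+(\tilde b-b)k .$$
The functions $\tilde a-a$ and $\tilde b-b$ have mean zero on $J$. The functions $k$ and $\Psi/(1+W^2)$ are positive and Lipschitz there, with bounds independent of $\delta$. So the right side of (6) is at least $C^{-1}\delta-C\delta^2$, which is positive for small $\delta$. Thus $\ell(h_{\tilde\pi})<\lambda_*$, a contradiction. ∎

## 7. Bounded drifts

### Proof of Theorem 4

Use the notation of Section 3, with $\Lambda=1$, $V=0$ and $h=k^2+\tau k$. Then $\ell=\ell(h)=\lambda_1(B,\mathrm{Id},\tau e_r,0)>0$. As before we may assume $\ell\le\lambda\le\ell+1$, so the constants in (6) are uniform.

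Put $\tilde\kappa=pI/\sqrt{E_sg^2}$ where $p>0$, and $\tilde\kappa=0$ elsewhere. By (9), $\tilde\kappa\le1$. By (8),
$$p^2I^2=\tilde\kappa^2E_sg^2\le\tilde\kappa^2pw,$$
so $E_se=pw\le\tilde\kappa^2k^2$. Together with $E_sg\le k$, this gives
$$\lambda-\tau k\le w'\le\lambda+\tau k+\tilde\kappa^2k^2 .$$
The left inequality gives $w\ge\ell e^{-\tau R}s$. The right one gives $\mathcal E\ge(1-\tilde\kappa^2)k^2$. By (6),
$$\lambda-\ell\ge C^{-1}\int_0^m(1-\tilde\kappa^2)\frac{s^2}{I^2}\,ds.\tag{13}$$

Let $G\ge0$ be a bounded Borel function, and put $f=\int_0^\varphi G\in H^1_0(\Omega)$ and $y=G(u)|u'|$. Then
$$T(\Omega)\ge\int_\Omega(2f-|\nabla f|^2)=\int_{\{p>0\}}\Big(2sy-\frac{I^2y^2}{\tilde\kappa^2}\Big)ds .$$
Since $u$ is injective on $\{p>0\}$, we can choose $G$ so that $y=\min\{j|u'|,\ s\tilde\kappa^2/I^2\}$. Letting $j\to\infty$, monotone convergence gives
$$T(\Omega)\ge\int_0^m\tilde\kappa^2\frac{s^2}{I^2}\,ds.$$
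Also $T(B)=\int_0^ms^2/I^2\,ds$. So the integral in (13) is at least $T(B)-T(\Omega)$, and (4) proves the inequality.

For optimality, take the ellipsoids $\Omega_t=e^{tQ}B$ with $Q=\operatorname{diag}(1,-1,0,\dots,0)$, and take $A=\mathrm{Id}$ and $v=\tau e_r$. Let $\varphi_B$ be the eigenfunction of the ball, and insert $\varphi_B(e^{-tQ}x)$ in (3). After changing variables to $B$, the quotient is a smooth function of $t$. It is even, as one sees by exchanging the first two coordinates. So $\lambda_1\le\ell+Ct^2$, while $\mathcal A(\Omega_t)$ is comparable to $|t|$ by (12). ∎

### Proof of Theorem 5

Write $\lambda=\lambda_1^\beta(\Omega,v)$ and $\ell=\lambda_1^\beta(B,\tau e_r)$. Both are positive. The eigenfunction $\varphi$ lies in $W^{2,q}(\Omega)$ for all finite $q$, and is positive on $\overline\Omega$; see [HR2]. Since $\Delta\varphi=0$ a.e. on $\{\nabla\varphi=0\}$, the equation shows that this set is null. Hence the distribution of $\varphi$ is absolutely continuous.

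Define $u,E_s,g,w,k$ as in Section 3, with $e=g^2$ and $V=0$. Now $w$ is Lipschitz on $[0,m]$, and
$$w(s)=-\int_{\{\varphi>u(s)\}}\Delta\log\varphi,\qquad w(m)=\beta\,\mathcal H^{n-1}(\partial\Omega).$$
So $k(0+)=0$ and $k(m)\ge\beta$. Let $s_1\in(0,m]$ be the first point where $k=\beta$.

Put $\Sigma_t=\Omega\cap\{\varphi=t\}$ and $\Gamma_t=\partial\Omega\cap\{\varphi\ge t\}$. Integrate $-\eta(\varphi)\Delta\log\varphi$ by parts, for arbitrary $\eta\in C^1$, and use the coarea formula. For a.e. $s$, with $t=u(s)$, this gives
$$w(s)=\bar g\,\mathcal H^{n-1}(\Sigma_t)+\beta\,\mathcal H^{n-1}(\Gamma_t),$$
where $\bar g$ is the surface average of $g$ on $\Sigma_t$. The boundary of $\{\varphi>t\}$ lies in $\Sigma_t\cup\Gamma_t$. So the isoperimetric inequality gives $k\ge\min\{\bar g,\beta\}$, and hence $\bar g\le k$ a.e. on $(0,s_1)$.

By the coarea formula, $E_sg^2=\bar g\,E_sg$. Cauchy–Schwarz then gives $E_sg\le\bar g$ and $E_sg^2\le\bar g^2$. Therefore
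$$w'\le\lambda+\tau k+k^2\qquad\text{a.e. on }(0,s_1).\tag{14}$$

Let $\varphi_B$ be the radial Robin eigenfunction on $B$. Put $k_B=-\partial_r\varphi_B/\varphi_B$ and $W=Ik_B$. Then $W'=\ell+\tau k_B+k_B^2$, or equivalently
$$\partial_rk_B+\frac{n-1}rk_B=\ell+\tau k_B+k_B^2,\qquad k_B|_{r=0}=0,\qquad k_B|_{r=R}=\beta .$$
We have $\partial_rk_B\to\ell/n>0$ as $r\to0$. At a first zero of $\partial_rk_B$ we would have $\partial_r^2k_B=(n-1)k_B/r^2>0$, which is impossible. So $k_B<\beta$ for $r<R$.

Suppose that $\lambda\le\ell$. By (14), on $(0,s_1)$,
$$(w-W)'\le\lambda-\ell+\frac{\tau+k+k_B}I\,(w-W),$$
and the coefficient of $w-W$ is integrable. Thus $\beta I(s_1)=w(s_1)\le W(s_1)$, with strict inequality if $\lambda<\ell$. This forces $s_1=m$, $\lambda=\ell$ and $\mathcal H^{n-1}(\partial\Omega)=I(m)$.

So $\lambda\ge\ell$ always, and equality implies that $\Omega$ is a ball. On $B$, the field $\tau e_r$ is the unique minimizer of $\lambda_1^\beta(B,\cdot)$ under the constraint $|v|\le\tau$, by [HR2, Theorem 1.2]. ∎
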